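\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textit{Proof:} }{\hfill\rule{1.5ex}{1.5ex}\par\medskip}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}
\title{Exact Degrees-of-Freedom Regions of $K$-User Gaussian Interference Channels with Algebraically Related Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A constant, real, scalar $K$-user Gaussian interference channel can have fewer than $K/2$ degrees-of-freedom because of algebraic relations among its gains. The size of this loss has generally been known only through bounds. We determine the entire degrees-of-freedom region for a large class of such channels, for every $K$, every topology and arbitrary codes. Suppose that the cross gains are generic. We show that one can always achieve the polytope given by the two-user bounds and by one further inequality for each direct gain that is a rational function of the cross gains, after normalization. This inequality is read off the denominator of the function. We then prove that the polytope is the degrees-of-freedom region when the functions are connected monomials (apart from one exceptional sign) or have determinantal representations in lowest terms. For $K\ge4$, this gives the exact degrees-of-freedom on a dense set of channels at which $K/2$ is not attained. It also gives the exact supremum of the degrees-of-freedom over the rational matrices that satisfy the same relations. The coding scheme treats each cross gain as a generic polynomial in one auxiliary variable.
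\end{abstract}

\section{Introduction}
In the time-invariant, real, scalar $K$-user Gaussian interference channel (GIFC) \cite{Car78}, receiver $i$ observes
\[
y_i=\sum_{j=1}^K h_{ij}x_j+z_i
\]
at each channel use and must recover the message of transmitter $i$. The noise has unit variance, every transmitter has power $P$, and the gain matrix $H=[h_{ij}]$ is known to all. The capacity region is unknown even for two users. For larger $K$, a basic first question is how the rates can grow with $P$. The set of achievable vectors of multiples of $\frac12\log_2P$ is the degrees-of-freedom region $\cD(H)$. The corresponding multiple for the sum capacity is denoted by $DoF(H)$.

When no gain vanishes, $DoF(H)\le K/2$ \cite{HN05}. Interference alignment attains this bound for time-varying channels \cite{CJ08}. For constant channels, Etkin and Ordentlich \cite{EO09} found that the answer depends on arithmetic. The bound is attained when the cross gains are rational and the direct gains are irrational algebraic numbers, and for $K>2$ it is not attained when all gains are rational. They left open the problem of determining $DoF(H)$ in general.

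Much has since been learned about when $K/2$ is attained. It is attained for almost every $H$ \cite{MOMK14}, and explicit sufficient conditions are given in \cite{SB16,GSJBS22}. Much less is known about the value of $DoF(H)$ at the remaining matrices. The formulas of \cite{WSV15,SB16} express it as a supremum over input distributions, which yields bounds but is hard to evaluate. For the related sum-difference exponents of additive combinatorics, Li \cite{Li26}, proving a conjecture of Tao \cite{Tao25}, recently determined the loss caused by an algebraic relation up to constant factors. Exact values below $K/2$ are known for vector space schemes over three-user channels with finite diversity \cite{BT09}. For fully connected, constant, scalar channels and arbitrary codes, we know of no earlier exact value below $K/2$, except where a bound coming from the rank of $H$ or of a submatrix happens to be met.

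In this paper, we compute $\cD(H)$ in closed form for a class of channels in which any number of direct gains may depend algebraically on the cross gains. The relations may have arbitrarily large degree. To state the results, assume that the direct gains are non-zero, and let
\[
\cE=\{(i,j): i\ne j,\ h_{ij}\ne0\},\qquad \bh=(h_{ij})_{(i,j)\in\cE}.
\]
Attach an indeterminate $\xi_{ij}$ to each link of $\cE$. A polynomial in $\Rat[\xi]$ is \emph{balanced} if it is homogeneous in the variables of each row and in the variables of each column. Minors are examples. Whether a balanced polynomial vanishes at $\bh$ does not depend on the scaling of the inputs and outputs.

We call the cross gains \emph{generic} if no non-zero balanced polynomial vanishes at $\bh$. This holds for almost all $\bh$. For generic cross gains, we say that user $k$ is \emph{tied} if
\begin{equation}
h_{kk}=f_k(\bh),\qquad f_k=q_k/p_k,
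\label{eq:tied}
\end{equation}
where $p_k$ and $q_k$ are balanced, and the degrees of $q_k$ exceed those of $p_k$ by one in row $k$ and in column $k$ and agree with them elsewhere. Otherwise user $k$ is \emph{free}. Factors of balanced polynomials are balanced, so we can and do take $p_k$ and $q_k$ coprime. By genericity, the denominator $p_k$ is then unique up to a constant.

Given $\bd=(d_1,\ldots,d_K)$, assign the weight $1-d_i-d_j$ to $\xi_{ij}$. All monomials $\prod\xi_{ij}^{\alpha_{ij}}$ of a balanced polynomial $p$ have the same weighted degree
\[
w_p(\bd)=\sum_{(i,j)\in\cE}\alpha_{ij}\,(1-d_i-d_j).
\]
Let $\cP$ be the polytope of all $\bd\in[0,1]^K$ such that
\begin{align}
d_i+d_j&\le 1 &&\text{for all }(i,j)\in\cE,\label{eq:pair}\\
d_k&\le w_{p_k}(\bd) &&\text{for all tied users }k.\label{eq:den}
\end{align}

\begin{theorem}
\label{thm:inner}
If the cross gains of $H$ are generic, then $\cP\subseteq\cD(H)$, whatever the direct gains.
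\end{theorem}

The converse concerns two kinds of functions $f_k$. We call $f_k=\pm\prod\xi_{ij}^{n_{ij}}$, with integer exponents, a \emph{connected monomial} if the links with $n_{ij}\ne0$ form a connected subgraph of the bipartite graph of transmitters and receivers. The second kind is as follows.

\begin{definition}
\label{def:det}
A \emph{replica matrix} is a matrix whose rows and columns are labeled by users, with repetitions allowed, and which has two properties. An entry with row label $i$ and column label $j$ is either $0$ or $\xi_{ij}$, the latter only if $(i,j)\in\cE$. Within each row, the non-zero entries have distinct column labels.

The function $f_k=q_k/p_k$ is \emph{determinantal} if there is a square replica matrix
\[
\begin{bmatrix}0&u\\ v&B\end{bmatrix},
\]
whose first row and first column are labeled $k$, such that $\det B$ is a non-zero constant multiple of $p_k$ and $f_k=uB^{-1}v$.
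\end{definition}

\begin{theorem}
\label{thm:exact}
Let the cross gains of $H$ be generic. Suppose that for each tied user $k$, the function $f_k$ is either determinantal or a connected monomial with $\deg p_k\ge2$. Then
\[
\cD(H)=\cP\qquad\text{and}\qquad DoF(H)=\max_{\bd\in\cP}\ (d_1+\cdots+d_K).
\]
\end{theorem}

The monomials with $\deg p_k=1$ are $\pm\xi_{kj}\xi_{ik}/\xi_{ij}$. With the plus sign they are determinantal, so the only connected monomials left out are those of this form with the minus sign.

Under the assumptions of Theorem~\ref{thm:exact}, $DoF(H)$ is a rational number given by an explicit linear program. If some user is tied, the largest number of degrees-of-freedom that all users can have simultaneously is
\[
\frac{r}{2r+1},\qquad r=\min_{k\text{ tied}}\deg p_k .
\]

For a first example, suppose that in a fully connected channel the minor with rows $\{k\}\cup\mathcal I$ and columns $\{k\}\cup\mathcal J$ vanishes, where $\mathcal I$, $\mathcal J$ and $\{k\}$ are disjoint and $|\mathcal I|=|\mathcal J|=r$. The corresponding submatrix shows that $f_k$ is determinantal, and (\ref{eq:den}) says that the $2r+1$ users involved share at most $r$ degrees-of-freedom. Theorem~\ref{thm:exact} says that, for generic cross gains, this relation costs nothing more. The same holds when every direct gain satisfies a relation of its own, and when the relations come from replica matrices much larger than $H$.

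In \cite{EO09}, $DoF(H)$ is shown to be discontinuous by exhibiting a dense set on which it equals $K/2$ and a dense set on which it is smaller. We obtain a dense set on which the smaller value, and hence the size of the jump, is known exactly.

\begin{corollary}
\label{cor:dense}
For $K\ge4$, the fully connected matrices that satisfy the assumptions of Theorem~\ref{thm:exact} with every user tied are dense in $\Rea^{K\times K}$. Each of them has $DoF(H)<K/2$.
\end{corollary}

The polytope also governs non-generic matrices, including rational ones, that satisfy the same relations.

\begin{corollary}
\label{cor:rational}
Fix $\cE$, a set $\cT$ of users, and functions $f_k$, $k\in\cT$, as in Theorem~\ref{thm:exact}. Define $\cP$ with $\cT$ as the set of tied users. Consider all matrices with link set $\cE$ and non-zero direct gains such that $p_k(\bh)\neq0$ and $h_{kk}=f_k(\bh)$ for $k\in\cT$. Each of them satisfies $\cD(H)\subseteq\cP$. For every $\epsilon>0$, there is a non-zero polynomial $\Pi$ in the cross gains and the direct gains outside $\cT$ such that
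\[
(1-\epsilon)\cP\subseteq\cD(H)\qquad\text{whenever }\Pi(H)\neq0 .
\]
In particular, the supremum of $DoF(H)$ over the rational matrices of the family is $\max_{\bd\in\cP}\sum_id_i$.
\end{corollary}

These results do not settle the general problem posed in \cite{EO09}. In particular, they do not give the degrees-of-freedom of the rational three-user example studied there. That example shows that the inclusion in Theorem~\ref{thm:inner} can be strict (Section~\ref{sec:example}).

The main new ingredient is the coding scheme behind Theorem~\ref{thm:inner}. The schemes of \cite{CJ08,MOMK14} signal along a box of monomials in the cross gains, on which each gain acts as a shift. We keep such a box, but we add a variable $x$ and let each cross gain act as a generic polynomial in $x$. Its degree is exactly the slack in the corresponding two-user bound. A tied direct gain then acquires poles, and each pole provides one dimension free of interference. The same substitution serves all users at once. The converse adapts the replication idea of Yuan, Sun and Jafar \cite{YSJ17}, developed for rank-deficient multiple-antenna channels, and uses standard inequalities for the entropy of sums \cite{KV83,Mad08,Ruz09}.

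Section~\ref{sec:notation} fixes notation. Theorem~\ref{thm:inner} is proved in Section~\ref{sec:inner}. Theorem~\ref{thm:exact} and the corollaries are proved in Section~\ref{sec:outer}. Both sections open with an outline. Section~\ref{sec:example} works out the three-user case, and Section~\ref{sec:conclusion} lists some open questions.

\section{Notation and definitions}
\label{sec:notation}
Logarithms are to the base two, and $L=\frac12\log P$, where $P\ge1$. Differential entropy and mutual information are written $h(\cdot)$ and $I(\cdot\,;\cdot)$ \cite{CT06}. Our $h_{ij}$ is the gain from transmitter $j$ to receiver $i$, so our matrices are the transposes of those in \cite{EO09}. Sums of sets are Minkowski sums.

A rate vector $(R_1,\ldots,R_K)$ is achievable at power $P$ if there are codes of block length $n\to\infty$, with at least $2^{nR_i}$ messages for user $i$ and all codewords of squared norm at most $nP$, whose average error probabilities tend to zero. The messages are independent and uniform.

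\begin{definition}
The region $\cD(H)$ consists of all $\bd\in\Rea_+^K$ such that, for every $\epsilon>0$, the rates $\max\{d_i-\epsilon,0\}L$ are achievable for all sufficiently large $P$. The number $DoF(H)$ is the limit superior, as $P\to\infty$, of the sum capacity divided by $L$.
\end{definition}

The region is closed, it is convex by time sharing, and it is closed under decreasing coordinates. Multiplying rows and columns of $H$ by positive constants changes the powers and noise variances by constant factors, and hence does not change $\cD(H)$. This is the invariance property of \cite[Lemma 1]{EO09}.

\section{Achievability of the polytope}
\label{sec:inner}
The proof of Theorem~\ref{thm:inner} has three steps. We first show that finite vector constellations which can be decoded in the absence of noise yield degrees-of-freedom. This is done by projecting many copies of them onto a random line, and it needs no Diophantine assumption on $H$. Related passages from finite constellations to degrees-of-freedom, by way of self-similar inputs, appear in \cite{WSV15,SB16}. Next, we build constellations with the cross gains treated as indeterminates. Finally, we substitute the actual gains and check that no collisions are created.

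\begin{lemma}
\label{lem:const}
Let $A_1,\ldots,A_K,B_1,\ldots,B_K$ be finite non-empty subsets of $\Rea^m$, and let $M\ge2$. Suppose that, for every $i$,
\begin{enumerate}
\item[(i)] $\sum_{j\ne i}h_{ij}A_j\subseteq B_i$;
\item[(ii)] $h_{ii}(a-a')+b-b'\ne0$ for all distinct $a,a'\in A_i$ and all $b,b'\in B_i$;
\item[(iii)] $|A_i||B_i|\le M$.
\end{enumerate}
Then the vector with coordinates $\log|A_i|/\log M$ belongs to $\cD(H)$.
\end{lemma}
\begin{proof}
Let $\rho>0$ be an upper bound on the maximum norms of the points of the $A_j$. Let $\gamma>0$ be a lower bound on the maximum norms of the finitely many vectors in (ii). Fix $\eta\in(0,1)$ and, for large $P$, put
\[
N=\left\lfloor\frac{(1-\eta)L}{\log M}\right\rfloor,\qquad \beta=\frac{\sqrt P}{mN\rho}.
\]
Let $U_j$ be uniform on $A_j^N\subseteq\Rea^{mN}$, independently over $j$. For a vector $g\in[0,1]^{mN}$ common to all users, set $x_j=\beta\langle g,U_j\rangle$. Then $|x_j|\le\sqrt P$, and by (i)
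\[
y_i=\beta\langle g,h_{ii}U_i+V_i\rangle+z_i\qquad\text{with }V_i\in B_i^N .
\]
Receiver $i$ chooses the pair $(a,b)\in A_i^N\times B_i^N$ for which $\beta\langle g,h_{ii}a+b\rangle$ is nearest to $y_i$, and it declares $a$. If it errs, then either $|z_i|>N$, or some pair with $a\ne U_i$ satisfies
\begin{equation}
\beta\,\bigl|\langle g,\ h_{ii}(a-U_i)+b-V_i\rangle\bigr|\le 2N.
\label{eq:close}
\end{equation}

Now choose $g$ uniformly at random. By (ii), the second vector in the inner product has a coordinate of magnitude at least $\gamma$. Conditioning on the other coordinates of $g$ shows that (\ref{eq:close}) has probability at most $4N/(\beta\gamma)$ for each pair. There are at most $M^N\le P^{(1-\eta)/2}$ pairs. The sum of the $K$ error probabilities, averaged over $g$, is therefore at most
\[
K\left(\Pr(|z_1|>N)+\frac{4m\rho N^2}{\gamma}P^{-\eta/2}\right),
\]
which tends to zero as $P\to\infty$.

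For each $P$, fix a $g$ that does at least as well as the average. Fano's inequality gives
\[
I(x_i;y_i)\ge I(U_i;y_i)\ge(1-o(1))N\log|A_i|-1 .
\]
The rates $I(x_i;y_i)$ are achieved by codebooks drawn i.i.d.\ from the laws of the $x_j$, with interference treated as noise. Every such codeword meets the power constraint. Dividing by $L$ and letting $\eta\to0$ proves the lemma.
\end{proof}

In the next lemma, $\cT$ is any set of users, and $p_k,q_k$, $k\in\cT$, are coprime balanced polynomials. The polytope $\cP$ is defined by (\ref{eq:pair}) and (\ref{eq:den}), with $\cT$ as the set of tied users.

\begin{lemma}[Alignment by generic polynomials]
\label{lem:formal}
Let $\bd\in\cP$ have rational coordinates, and let $\epsilon>0$. There are integers $m\ge1$ and $M\ge2$, and finite non-empty sets $A_i,B_i\subseteq\Rat[\xi]^m$, such that
\begin{enumerate}
\item[(a)] $\sum_{j:(i,j)\in\cE}\xi_{ij}A_j\subseteq B_i$ for every $i$;
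\item[(b)] $q_k(a-a')+p_k(b-b')\ne0$ for all $k\in\cT$, all distinct $a,a'\in A_k$ and all $b,b'\in B_k$;
\item[(c)] $|A_i||B_i|\le M$ and $\log|A_i|\ge(1-\epsilon)d_i\log M$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a positive integer $T$ such that all $\ell_i=Td_i$ are integers. For $(i,j)\in\cE$, put
\[
w_{ij}=T-\ell_i-\ell_j,
\]
which is non-negative by (\ref{eq:pair}). Introduce an indeterminate $x$, and indeterminates $\zeta_{ijs}$ for $(i,j)\in\cE$ and $0\le s\le w_{ij}$. Let $\nu$ be the number of the $\zeta_{ijs}$. In the ring $\mathcal R=\Rat[\zeta,x]$, define
\[
g_{ij}=\sum_{s=0}^{w_{ij}}\zeta_{ijs}x^s ,
\]
and let $\sigma:\Rat[\xi]\to\mathcal R$ be the ring homomorphism with $\sigma(\xi_{ij})=g_{ij}$.

Replacing each $\zeta_{ij0}$ by $g_{ij}$ is an invertible, triangular change of variables. Hence $\sigma$ is injective, and $\mathcal R$ is a polynomial ring over $\sigma(\Rat[\xi])$ in the variables $x$ and $\zeta_{ijs}$, $s\ge1$. This has two consequences.

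First, $\mathcal R$ is a free $\Rat[\xi]$-module, with $\xi_{ij}$ acting as multiplication by $g_{ij}$. Any finite subset of $\mathcal R$ lies in a submodule isomorphic to $\Rat[\xi]^m$ for some $m$. It therefore suffices to construct the sets inside $\mathcal R$.

Second, $\sigma(p_k)$ and $\sigma(q_k)$ are coprime in $\mathcal R$. Indeed, a common divisor has degree zero in the additional variables, and so it lies in $\sigma(\Rat[\xi])$.

Let $D$ and $Q$ be large integers, and let $C=K(T+1)$. Define the following sets of polynomials in $\mathcal R$ with integer coefficients.
\begin{itemize}
\item $A_j$ consists of those with coefficients in $[0,Q)$, degree less than $\ell_j$ in $x$, and degree less than $D$ in each of the $\nu$ variables $\zeta$.
\item $B_i$ consists of those with coefficients in $[0,CQ)$, degree less than $T-\ell_i$ in $x$, and degree at most $D$ in each of the variables $\zeta$.
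\end{itemize}
A polynomial of degree less than zero is understood to be zero.

Multiplication by $g_{ij}$ raises the degree in $x$ by $w_{ij}$, and $\ell_j+w_{ij}=T-\ell_i$. It raises the degree in each $\zeta$ by at most one. Each coefficient of $\sum_jg_{ij}a_j$ is a sum of at most $C$ coefficients of the $a_j$. This proves (a).

To prove (b), let $k\in\cT$. Since $p_k$ is balanced, each of its monomials is mapped by $\sigma$ to a polynomial of degree $Tw_{p_k}(\bd)$ in $x$. The coefficient of this power of $x$ in $\sigma(p_k)$ is $p_k$ evaluated at the distinct indeterminates $\zeta_{ijw_{ij}}$, and so it is non-zero. By (\ref{eq:den}),
\begin{equation}
\deg_x\sigma(p_k)=Tw_{p_k}(\bd)\ge\ell_k .
\label{eq:degree}
\end{equation}
Suppose that $\sigma(q_k)(a-a')=-\sigma(p_k)(b-b')$. By coprimality and unique factorization, $\sigma(p_k)$ divides $a-a'$. The degree of $a-a'$ in $x$ is less than $\ell_k$, so (\ref{eq:degree}) forces $a=a'$.

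Finally,
\[
\log|A_i|=\ell_iD^\nu\log Q,\qquad \log|B_i|=(T-\ell_i)(D+1)^\nu\log(CQ).
\]
With $M=(CQ)^{T(D+1)^\nu}$, we have $|A_i||B_i|\le M$ and
\[
\frac{\log|A_i|}{\log M}=d_i\left(\frac{D}{D+1}\right)^{\nu}\frac{\log Q}{\log(CQ)} .
\]
This gives (c) for large $D$ and $Q$.
\end{proof}

We now substitute real gains. For $k\notin\cT$, let $\xi_{kk}$ be a further indeterminate, which stands for the direct gain $h_{kk}$.

\begin{lemma}
\label{lem:special}
Let $\bd\in\cP$ be rational, and let $\epsilon\in(0,1)$. There is a polynomial $\Pi$ that is a finite product of factors of two kinds: non-zero elements of $\Rat[\xi]$, and polynomials $\xi_{kk}\phi+\psi$ with $k\notin\cT$, $\phi,\psi\in\Rat[\xi]$ and $\phi\ne0$. It has the following property. If $H$ has link set $\cE$, satisfies $p_k(\bh)\ne0$ and $h_{kk}=q_k(\bh)/p_k(\bh)$ for $k\in\cT$, and has $\Pi(H)\ne0$, then $(1-\epsilon)\bd\in\cD(H)$.
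\end{lemma}
\begin{proof}
Take the sets of Lemma~\ref{lem:formal}. For each $k$, each pair of distinct $a,a'\in A_k$ and each $b,b'\in B_k$, choose one factor of $\Pi$ as follows. If $k\in\cT$, take a non-zero coordinate of $q_k(a-a')+p_k(b-b')$, which exists by (b). If $k\notin\cT$, take a coordinate of $\xi_{kk}(a-a')+b-b'$ in which $a-a'$ is non-zero.

Evaluate all the sets at $\xi=\bh$. Condition (i) of Lemma~\ref{lem:const} follows from (a), and condition (ii) follows from $\Pi(H)\ne0$. Taking $b=b'$ shows also that distinct points of $A_k$ remain distinct. The sizes of the $B_k$ can only decrease. The claim now follows from (c) and Lemma~\ref{lem:const}.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:inner})
Choose positive numbers $\lambda_1,\ldots,\lambda_K,\mu_1,\ldots,\mu_K$ that are algebraically independent over the field generated by the entries of $H$. Put $h'_{ij}=\lambda_i\mu_jh_{ij}$. Then $\cD(H')=\cD(H)$, and the relations (\ref{eq:tied}) hold for $H'$ with the same polynomials.

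Write a polynomial $\phi\in\Rat[\xi]$ as the sum of its balanced components $\phi_\delta$, where $\delta$ lists the row and column degrees. Then
\[
\phi(\bh')=\sum_\delta(\lambda,\mu)^\delta\,\phi_\delta(\bh),
\]
and different $\delta$ give different monomials in $(\lambda,\mu)$. Since the cross gains are generic, $\phi(\bh')\ne0$ whenever $\phi\ne0$.

Suppose next that $h'_{kk}\phi(\bh')+\psi(\bh')=0$ with $\phi\ne0$. Choose $\delta$ with $\phi_\delta\ne0$, and let $\delta'$ be obtained from $\delta$ by adding one in row $k$ and in column $k$. Comparing coefficients of $(\lambda,\mu)^{\delta'}$ gives $h_{kk}\phi_\delta(\bh)=-\psi_{\delta'}(\bh)$. Thus user $k$ is tied.

Let $\cT$ be the set of tied users. We have shown that no factor of either kind in Lemma~\ref{lem:special} vanishes at $H'$. Hence $(1-\epsilon)\bd\in\cD(H)$ for every rational $\bd\in\cP$ and every $\epsilon\in(0,1)$. The polytope $\cP$ is defined by inequalities with integer coefficients, so its rational points are dense in it. Since $\cD(H)$ is closed, the theorem follows.
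\end{proof}

\section{The matching outer bound}
\label{sec:outer}
The idea of the converse is as follows. In a reliable code, the interference at receiver $i$ carries at most about $L-R_i$ bits per channel use at the resolution of the noise, while the codeword of user $j$ carries at least about $R_j$ bits. We attach an independent copy of a codeword to each column of a replica matrix. Each row after the first is then distributed as a part of the interference at some receiver. The relation $f_k=uB^{-1}v$ says that a linear combination of these rows reproduces what receiver $k$ sees, with some interferers removed. The rate of user $k$ must therefore fit between the total information in the rows and the total information in the other columns. The difference is the weighted degree of $\det B$.

Subsection~\ref{sec:support} collects the information theoretic facts that we need. Subsection~\ref{sec:main} proves the bound, and Subsection~\ref{sec:proofs} deduces Theorem~\ref{thm:exact} and the corollaries.

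\subsection{Supporting information theoretic results}
\label{sec:support}
All random vectors other than noise take finitely many values. For such a vector $U$, let
\[
G(U)=I(U;U+Z)=h(U+Z)-h(Z),
\]
where $Z$ is an independent standard Gaussian vector of the same dimension. A real matrix acts on a tuple of vectors in $\Rea^n$ by forming linear combinations, and $\|\cdot\|$ is its operator norm.

\begin{lemma}
\label{lem:G}
\begin{enumerate}
\item[(a)] If $U,V$ are independent, then $G(U+V)-G(V)=I(U;U+V+Z)\ge0$.
\item[(b)] $G(U_1,\ldots,U_r)\le\sum_cG(U_c)$, with equality if the $U_c$ are independent.
\item[(c)] If $U$ is a tuple of vectors in $\Rea^n$ and $A$ is a matrix with $s$ rows, then
\[
G(AU)\le G(U)+ns\log\max\{1,\|A\|\}.
\]
\item[(d)] If $U,V,W$ are independent, then $G(U+W)\le G(U+V)+G(V+W)-G(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definitions, and (b) from the subadditivity of differential entropy.

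For (c), let $\kappa=\max\{1,\|A\|\}$. Adding independent noise cannot decrease differential entropy, so
\[
h(AU+Z)\le h(AU+\kappa Z)=h(\kappa^{-1}AU+Z)+ns\log\kappa .
\]
One can produce $\kappa^{-1}AU+Z$ from a unit-noise observation of $U$ by applying $\kappa^{-1}A$ and adding independent Gaussian noise of covariance $I-\kappa^{-2}AA^t$. Hence $G(\kappa^{-1}AU)\le G(U)$.

Part (d) is a form of the inequality in \cite{KV83,Mad08}. By data processing, $I(U;U+V+W+Z)\le I(U;U+V+Z)$. By (a), this reads
\[
G(U+V+W)-G(V+W)\le G(U+V)-G(V).
\]
Also $G(U+W)\le G(U+V+W)$, again by (a).
\end{proof}

Fix a sequence of codes that achieves $(R_1,\ldots,R_K)$ at power $P$. Let $X_j\in\Rea^n$ be the random codeword of user $j$, let $S_i=\sum_{j\ne i}h_{ij}X_j$, and let $Y_i=h_{ii}X_i+S_i+Z_i$. We write $a\lesssim b$ for $a\le b+Cn+o(n)$. Here $C$ may depend on $H$ and on the matrices under consideration, but not on $P$, on $n$ or on the code. By Lemma~\ref{lem:G}(c), applying a fixed invertible matrix changes $G$ by at most $Cn$.

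\begin{lemma}
\label{lem:fano}
For every $i$, we have $nR_i\lesssim G(X_i)$ and $G(S_i)\lesssim n(L-R_i)$.
\end{lemma}
\begin{proof}
By Fano's inequality and Lemma~\ref{lem:G}(a),
\[
nR_i\lesssim I(X_i;Y_i)=G(h_{ii}X_i+S_i)-G(S_i).
\]
The first claim follows from $I(X_i;Y_i)\le G(h_{ii}X_i)\lesssim G(X_i)$. For the second, the vector $h_{ii}X_i+S_i$ has squared norm at most $nP(\sum_j|h_{ij}|)^2$. The Gaussian bound on differential entropy therefore gives $G(h_{ii}X_i+S_i)\lesssim nL$.
\end{proof}

The next lemma extends the entropy form of Ruzsa's triangle inequality \cite{Ruz09} to a system of linear forms.

\begin{lemma}
\label{lem:elim}
Let $U_0,\ldots,U_r\in\Rea^n$ be independent, and write $U'=(U_1,\ldots,U_r)$. Let $B$ be an invertible real $r\times r$ matrix, $u$ a real row vector and $v$ a real column vector. Put $(O_1,\ldots,O_r)=vU_0+BU'$. Then
\[
I\bigl(U_0;\ (uB^{-1}v)U_0+uU'+Z\bigr)\ \lesssim\ \sum_{c=1}^rG(O_c)-\sum_{c=1}^rG(U_c).
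\]
\end{lemma}
\begin{proof}
Let $O=(O_1,\ldots,O_r)$ and $\kappa=\max\{1,\|uB^{-1}\|\}$. The observation on the left is $uB^{-1}O+Z$. As in the proof of Lemma~\ref{lem:G}(c), it can be produced from $\kappa O+Z'$, where $Z'$ is standard Gaussian in $\Rea^{nr}$. By data processing and Lemma~\ref{lem:G}(a), the left side is at most
\[
I(U_0;\kappa O+Z')=G(\kappa O)-G(\kappa BU').
\]
By parts (b) and (c) of the same lemma, $G(\kappa O)\lesssim\sum_cG(O_c)$ and $\sum_{c\ge1}G(U_c)=G(U')\lesssim G(\kappa BU')$.
\end{proof}

\subsection{Main lemma}
\label{sec:main}
No genericity is assumed in this subsection.

\begin{lemma}
\label{lem:main}
Let $f_k=q_k/p_k$ be determinantal, or a connected monomial with $\deg p_k\ge2$. Let $H$ have link set $\cE$, with $p_k(\bh)\ne0$ and $h_{kk}=f_k(\bh)$. Let $\prod\xi_{ij}^{\alpha_{ij}}$ be any monomial of $p_k$. There is a constant $C$, independent of $P$, such that all achievable rates satisfy
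\begin{equation}
R_k\le\sum_{(i,j)\in\cE}\alpha_{ij}\,(L-R_i-R_j)+C .
\label{eq:main}
\end{equation}
\end{lemma}
\begin{proof}
\emph{Determinantal functions.} Evaluate the replica matrix at $\bh$. The block $B$ is then invertible, since $p_k(\bh)\ne0$. Let $i_1,\ldots,i_r$ be the row labels of $B$, let $j_1,\ldots,j_r$ be its column labels, and put $j_0=k$. Take independent vectors $U_0,\ldots,U_r$, with $U_c$ distributed as $X_{j_c}$.

The non-zero entries of a row have distinct column labels. Hence $O_c$, defined as in Lemma~\ref{lem:elim}, is distributed as a sum of some of the independent terms of $S_{i_c}$. By Lemmas~\ref{lem:G}(a) and~\ref{lem:fano},
\begin{equation}
G(O_c)\le G(S_{i_c})\lesssim n(L-R_{i_c}),\qquad nR_{j_c}\lesssim G(U_c).
\label{eq:rows}
\end{equation}
In the same way, $uU'$ is distributed as a sum of some of the terms of $S_k$, and it is independent of $U_0$. Adding the remaining terms degrades the observation. Therefore
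\begin{equation}
nR_k\lesssim I(X_k;Y_k)\le I(U_0;\ h_{kk}U_0+uU'+Z).
\label{eq:top}
\end{equation}
Since $h_{kk}=uB^{-1}v$, Lemma~\ref{lem:elim} and (\ref{eq:rows}) give, after dividing by $n$ and letting $n\to\infty$,
\begin{equation}
R_k\le\sum_{c=1}^r(L-R_{i_c}-R_{j_c})+C .
\label{eq:labels}
\end{equation}
Every monomial of $\det B$ uses each row and each column of $B$ once. As $\det B$ is a constant multiple of $p_k$, the bound (\ref{eq:labels}) is the same as (\ref{eq:main}).

\emph{Connected monomials.} Let $f_k=\pm\prod\xi_{ij}^{n_{ij}}$ and $r=\deg p_k$. If $n_{ij}>0$, draw $n_{ij}$ arcs from transmitter $j$ to receiver $i$. If $n_{ij}<0$, draw $|n_{ij}|$ arcs in the opposite direction. By the degree condition in (\ref{eq:tied}), in-degree equals out-degree at every vertex, except for one surplus outgoing arc at transmitter $k$ and one surplus incoming arc at receiver $k$. The graph is connected, so it has an Euler trail from transmitter $k$ to receiver $k$.

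The trail visits transmitters $j_0=k,j_1,\ldots,j_r$ in order. It passes through a receiver $i_c$ between $j_{c-1}$ and $j_c$, and it ends at receiver $k$. We have $j_{c-1}\ne j_c$, because no link carries arcs in both directions. Thus
\[
h_{kk}=\pm\,\theta,\qquad \theta=h_{kj_r}\prod_{c=1}^r\frac{h_{i_cj_{c-1}}}{h_{i_cj_c}},
\]
and $p_k$ is a constant multiple of $\prod_c\xi_{i_cj_c}$. Take $U_c$ as before, and set
\[
O_c=h_{i_cj_{c-1}}U_{c-1}+h_{i_cj_c}U_c\quad(1\le c\le r),\qquad uU'=h_{kj_r}U_r .
\]
Both (\ref{eq:rows}) and (\ref{eq:top}) hold. The matrix $B$ of this system is bidiagonal, and forward substitution gives
\begin{equation}
uB^{-1}v=(-1)^{r-1}\theta .
\label{eq:sign}
\end{equation}
If this equals $h_{kk}$, then (\ref{eq:labels}) follows as before.

It remains to treat $h_{kk}=(-1)^{r}\theta$, for $r\ge2$. We merge the first two rows into
\[
O^*=\frac{h_{i_1j_0}}{h_{i_1j_1}}\,U_0+\frac{h_{i_2j_2}}{h_{i_2j_1}}\,U_2 .
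\]
Apply Lemma~\ref{lem:G}(d) with the two terms of $O^*$ as $U$ and $W$, and with $V=U_1$. The sums $U+V$ and $V+W$ are non-zero multiples of $O_1$ and $O_2$, so
\begin{equation}
G(O^*)\lesssim G(O_1)+G(O_2)-G(U_1).
\label{eq:merge}
\end{equation}
Now apply Lemma~\ref{lem:elim} to the vectors $U_0,U_2,\ldots,U_r$ and the rows $O^*,O_3,\ldots,O_r$. This system is again bidiagonal, and it has one row fewer. The ratio of the two coefficients of $O^*$ is the product of the first two ratios in $\theta$. Thus (\ref{eq:sign}) is replaced by $uB^{-1}v=(-1)^{r-2}\theta=h_{kk}$. Combining Lemma~\ref{lem:elim} with (\ref{eq:rows}), (\ref{eq:top}) and (\ref{eq:merge}) gives (\ref{eq:labels}) once more.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:exact} and the corollaries}
\label{sec:proofs}
\begin{proof}(of Theorem~\ref{thm:exact})
Since $G(S_i)\ge0$, Lemma~\ref{lem:fano} gives $R_i\le L+C$. For $(i,j)\in\cE$, Lemmas~\ref{lem:G} and~\ref{lem:fano} give
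\[
nR_j\lesssim G(X_j)\lesssim G(h_{ij}X_j)\le G(S_i)\lesssim n(L-R_i).
\]
This is the two-user bound $R_i+R_j\le L+C$ of \cite{HN05}. Lemma~\ref{lem:main} applies to every tied user. It follows that every limit point of $(R_1,\ldots,R_K)/L$, along achievable rates with $P\to\infty$, lies in $\cP$. Hence $\cD(H)\subseteq\cP$ and $DoF(H)\le\max_{\bd\in\cP}\sum_id_i$. Theorem~\ref{thm:inner} supplies the reverse inclusion and the reverse inequality.
\end{proof}

\begin{proof}(of Corollary~\ref{cor:dense})
Algebraically independent vectors $\bh$ are dense. Fix one, and fix $k$. It suffices to show that the values at $\bh$ of the admissible monomials $f_k$ are dense in $\Rea$.

The exponent vectors with the degrees required in (\ref{eq:tied}) form a coset of the lattice of integer vectors with zero row and column sums. This coset is non-empty, as $\xi_{kj}\xi_{ik}/\xi_{ij}$ shows. For $K\ge4$, every cross link lies in a $2\times2$ submatrix that avoids the diagonal, so no coordinate is constant on the coset. A lattice coset is not a finite union of proper affine hyperplane sections. Hence there is a monomial $f$ with the required degrees and with all exponents non-zero. Let
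\[
\tau_1=\frac{\xi_{13}\xi_{24}}{\xi_{14}\xi_{23}},\qquad \tau_2=\frac{\xi_{31}\xi_{42}}{\xi_{32}\xi_{41}} .
\]
These involve disjoint sets of links. Thus $\pm f\tau_1^a\tau_2^b$ has all exponents non-zero, unless $a$ or $b$ belongs to a certain finite set. Such a monomial is connected. It has a negative exponent in every row other than row $k$, so its denominator has degree at least three.

By algebraic independence, $\log|\tau_1(\bh)|$ and $\log|\tau_2(\bh)|$ are linearly independent over $\Rat$. Every bounded open interval therefore contains infinitely many of their integer combinations, and only finitely many of these have an excluded $a$ or $b$. Both signs are allowed, so density follows.

Finally, for $K\ge3$, the bounds (\ref{eq:pair}) allow $\sum_id_i=K/2$ only at $\bd=(\frac12,\ldots,\frac12)$. There all the weights vanish, and (\ref{eq:den}) fails. Since $\cP$ is compact, $DoF(H)<K/2$.
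\end{proof}

\begin{proof}(of Corollary~\ref{cor:rational})
The upper bounds in the proof of Theorem~\ref{thm:exact} did not use genericity, so they hold throughout the family. For the lower bound, apply Lemma~\ref{lem:special} to each vertex of $\cP$. The vertices are rational and finite in number. Let $\Pi$ be the product of the resulting polynomials, and use the convexity of $\cD(H)$. A non-zero polynomial does not vanish at all rational points. Applying this to the product of $\Pi$, the $p_kq_k$ and all the variables gives a rational matrix of the family with $\Pi(H)\ne0$.
\end{proof}

\section{A 3-user example}
\label{sec:example}
After scaling rows and columns, a fully connected three-user channel has the form
\[
H=\begin{bmatrix}a&1&1\\ 1&b&1\\ 1&t&c\end{bmatrix}.
\]
The six cross links form a single cycle. A balanced polynomial is a monomial times a homogeneous polynomial in $\xi_{13}\xi_{21}\xi_{32}$ and $\xi_{12}\xi_{23}\xi_{31}$, whose values have ratio $t$. Thus the cross gains are generic exactly when $t$ is transcendental. In that case, a user is tied exactly when its direct gain lies in $\Rat(t)$.

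Let $t$ be transcendental, let $a=\pm t^m$ with $m\ge1$, and let $b,c\notin\Rat(t)$. Then
\[
f_1=\pm\,\frac{\xi_{21}\xi_{13}}{\xi_{23}}\left(\frac{\xi_{13}\xi_{21}\xi_{32}}{\xi_{12}\xi_{23}\xi_{31}}\right)^{m}
\]
is a connected monomial. With $s=d_1+d_2+d_3$, inequality (\ref{eq:den}) becomes
\[
d_1\le(1-d_2-d_3)+m(3-2s).
\]
Theorem~\ref{thm:exact} therefore gives
\[
\cD(H)=\Bigl\{\bd\in\Rea_+^3:\ d_i+d_j\le1\ \ (i\ne j),\quad d_1+d_2+d_3\le\frac{3m+1}{2m+1}\Bigr\}.
\]
The point with equal coordinates attains the last bound, so
\[
DoF(H)=\frac{3m+1}{2m+1}.
\]

The same inequality for $s$ results from $a=\pm t^{-m-1}$, and also when $b$ or $c$ is one of $\pm t^{-m}$ and $\pm t^{m+1}$. When several users are tied in these ways, only the smallest $m$ matters. For instance,
\[
DoF\left(\begin{bmatrix}\pi&1&1\\ 1&\pi^2&1\\ 1&\pi&\pi^2\end{bmatrix}\right)=\frac43 .
\]
The numbers $(3m+1)/(2m+1)$ are those achieved in \cite{CJ08} by alignment over $2m+1$ time slots. Here they are the exact degrees-of-freedom of constant channels, over all codes.

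\begin{remark}
Some restriction on the $f_k$ is needed in Theorem~\ref{thm:exact}. Consider
\[
H=\begin{bmatrix}1&1&1\\ 0&p&1\\ 0&0&1\end{bmatrix},\qquad p\neq0 .
\]
The cross links form a tree, so every balanced polynomial is a multiple of a monomial and the cross gains are generic. Users 1 and 3 are free. If $p$ is irrational, user 2 is also free, and Theorem~\ref{thm:exact} gives $DoF(H)=3/2$. If $p$ is rational, then $f_2=p\,\xi_{12}\xi_{23}/\xi_{13}$, and $\cP$ is the simplex $d_1+d_2+d_3\le1$. For $p=1$, this simplex is the degrees-of-freedom region. The case $p=2$ is the example of \cite[Section 5]{EO09}, where $(2+\log3)/3>1$ degrees-of-freedom are shown to be achievable. Thus the coefficients of $f_k$ can provide a gain that the degree of its denominator does not detect.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}
For generic cross gains, we have shown that a user whose direct gain is a rational function of them can always be given as many degrees-of-freedom as the weighted degree of its denominator, subject to the two-user bounds. The weights are the slacks in those bounds, and all users can be served in this way simultaneously. For determinantal functions, and for connected monomials with $\deg p_k\ge2$, no code does better. This yields closed-form degrees-of-freedom regions for every number of users, including, for $K\ge4$, on a dense set of channels where $K/2$ is not attained.

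Three questions remain. The first is to characterize the functions $f_k$ for which the polytope is exact. We do not know the answer for disconnected monomials. The second is to quantify exactly the additional gain due to coefficients, of which the example of \cite{EO09} is a simple unresolved case. The third concerns relations among the cross gains themselves. Lemma~\ref{lem:main} does not assume genericity, whereas the substitution in Lemma~\ref{lem:formal} would have to respect such relations. It would be of interest to know on which algebraic families of channels the two still meet.

\end{document}
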